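\documentclass[pra,twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Kibble-Zurek scaling in the tilt quench of weakly doped dipolar bosons in 2D optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study dipolar bosons in a square optical lattice when the tilt angle is quenched from the striped supersolid towards checkerboard order. Time dependent Gutzwiller simulations have given fitted power laws for this first order transition. We treat the same Hamiltonian and ramp without the mean-field approximation, and obtain the scaling laws exactly in the limit of strong coupling and weak doping. Each dopant is a pair of kinks joined by a checkerboard segment, and the force between the kinks reverses at the magic angle. We prove that the dynamics has an adiabatic and an impulse regime, with a delay $\hat t\propto\tau_Q^{2/5}$ and a frozen length $\propto\tau_Q^{1/5}$, where $\tau_Q$ is the quench time. The domain length then follows a Fresnel integral and saturates at a value $\propto\tau_Q^{1/2}$, with an explicit prefactor. The number of domains is fixed by the doping. At strong coupling and arbitrary doping, we prove an upper bound on the checkerboard fraction with the same square root dependence.
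\end{abstract}
\maketitle

\section{Introduction}

The Kibble-Zurek mechanism (KZM) relates the outcome of a slow quench to equilibrium critical exponents \cite{kibble,zurek,dziarmaga}. Near a continuous transition the gap closes, and the state stops following the control parameter. The delay $\hat t$ of the new order and the size of its domains are then powers of the quench time $\tau_Q$.

Ultracold atoms in optical lattices are well suited to test these laws. Dipolar atoms offer an additional control parameter, the tilt of the dipoles, which selects striped or checkerboard order. Doping the striped solid can produce a striped supersolid (SSS), as Monte Carlo calculations have shown for hard-core bosons with anisotropic interactions \cite{chan}.

At a first order transition the old phase usually remains locally stable, and the KZM has no obvious starting point. Power laws have nevertheless been observed in spinor condensates \cite{qiu} and derived from their Bogoliubov modes \cite{wheeler}. Other works invoke thermal nucleation \cite{suzuki}, the resonant creation of bubbles \cite{sinha}, or an emergent critical point near the spinodal \cite{zhang}. In simulations of a dipolar gas in a tube, the delay from the spinodal has an exponent close to $1/3$ \cite{wong}. For dipolar lattice bosons, Sable \emph{et al.} \cite{sable} simulated the tilt quench from the SSS to the checkerboard supersolid (CBSS) with the Gutzwiller method. They fitted $\hat t\propto\tau_Q^{0.63}$ and, for the number of domains, $N_D\propto\tau_Q^{-0.97}$. This left open whether the exact quantum dynamics obeys such laws, and with which exponents.

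In this work we answer both questions at strong coupling and weak doping, with error bounds that hold in the thermodynamic limit. The mechanism needs neither a spinodal nor nucleation. The dopants that make the stripes superfluid are already small checkerboard domains, and they become unbound at the transition. We prove Kibble-Zurek (KZ) scaling for the onset of their growth and find the later growth in closed form.

Several ingredients are known. Dopants of a dipolar chain split into kinks \cite{burnell}. A bias between two orders confines kinks linearly \cite{mccoy}, while the opposite bias leads to Bloch oscillations \cite{pomponio}. Confined pairs have also been followed during a ramp \cite{bayocboc}. A particle in a weak linear potential has the exponents $\nu=1/3$ and $z=2$, and KZ scaling of this kind has been studied numerically \cite{liang}. To our knowledge, the reduction of the tilt quench to such a problem, the resulting laws and their proofs are new.

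Section~\ref{model} defines the model and the quench. Section~\ref{methods} reduces the dynamics to that of kinks. The scaling laws are presented in Sec.~\ref{results}, and we conclude in Sec.~\ref{concl}. The longer proofs are in the appendices.

\section{Theoretical Model}
\label{model}

We use the dipolar Bose-Hubbard model of Ref.~\cite{sable} on a periodic $L\times L$ lattice with even $L$,
\begin{align}
H(t)={}&-J\sum_{\langle i,i'\rangle}(b_i^\dagger b_{i'}+{\rm H.c.})
+\sum_i n_i\Big[\frac U2(n_i-1)-\mu\Big]\nonumber\\
&+\sum_{p,q}n_{p,q}\big[Vn_{p+1,q}+F(t)\,n_{p,q+1}\big].
\label{ham}
\end{align}
Here $\hbar=1$, and the occupancies have a finite cutoff $N_b$. The interaction along a row is $V=C_{\rm dd}$. The interaction between rows is $F=V(1-3\sin^2\theta)$, which vanishes at the magic angle $\theta_M$. Strong coupling means $V\gg J$ at a fixed ratio $U/V>2$.

The tilt angle is ramped as
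\begin{equation}
\theta(t)=\theta_M-(\theta_i-\theta_M)\frac{t}{\tau_Q},\qquad -\tau_Q\le t\le\kappa\tau_Q .
\end{equation}
We write the initial value of $F$ as $-gJ$, and keep $g>0$ and $\kappa>0$ fixed. Expanding about $\theta_M$ gives
\begin{equation}
F(t)=vt+O(J^2/V),\qquad v=gJ/\tau_Q .
\label{ramp}
\end{equation}

The initial state has the form that a Gutzwiller SSS state takes at strong coupling,
\begin{equation}
\prod_{p\ {\rm even},\,q}|1\rangle_{p,q}\prod_{p\ {\rm odd},\,q}
\Big(\sqrt{1-2\rho}\,|0\rangle+\sqrt{2\rho}\,|1\rangle\Big)_{p,q}.
\label{init}
\end{equation}
The filling is $1/2+\rho$, and we call $\rho$ the doping. For $0<\rho<1/2$ the state has stripe order and $\langle b\rangle\neq0$. We evolve it with the many-body Schr\"odinger equation and add no noise.

Below, $C$ and $c$ are positive constants that depend only on $g$, $\kappa$, $U/V$ and $N_b$, unless stated otherwise. The notation $a\asymp b$ means $cb\le a\le Cb$.

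\section{Theoretical Methods}
\label{methods}

\subsection{Strong coupling reduction}

Up to a constant and a multiple of the conserved particle number, the large part of Eq.~(\ref{ham}) is
\begin{equation}
H_0=V\sum_{p,q}(1-n_{p,q})(1-n_{p+1,q})+\frac U2\sum_in_i(n_i-1).
\end{equation}
Let $\mathcal C$ be spanned by the configurations with $n_i\le1$ and with no two adjacent empty sites in a row. The state (\ref{init}) lies in $\mathcal C$, and $H_0$ vanishes there. A hop that leaves $\mathcal C$ costs at least $V$ if it creates adjacent holes and no double occupancy. It costs at least $U-2V$ if it creates a double occupancy. The resonant hops are therefore exactly those that stay in $\mathcal C$.

Let $T$ be the hopping term projected on $\mathcal C$, and define
\begin{equation}
M=\sum_{p,q}(n_{p,q}-n_{p,q+1})^2 .
\end{equation}
In $\mathcal C$ we have $\sum n_{p,q}n_{p,q+1}=\sum_in_i-M/2$. The resonant part of the Hamiltonian is thus, up to conserved terms,
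\begin{equation}
H_{\rm eff}(t)=T-\frac{vt}{2}M .
\label{heff}
\end{equation}

The error of this reduction is controlled in Appendix~\ref{appA}. Let $R$ be any even integer with $C(1+J\tau_Q)\le R\le L$. Consider a bounded function of the occupancies of a few neighbouring sites. Its expectation value under Eq.~(\ref{ham}) differs from that under Eq.~(\ref{heff}) on the $R\times R$ lattice by at most $C\delta$, where
\begin{equation}
\delta=\frac JVR^3+e^{-R}.
\label{delta}
\end{equation}
This bound does not depend on $L$ or $\rho$.

\subsection{Characterization of the domains}

We measure the new order by the checkerboard fraction $f=\langle M\rangle/L^2$. It is zero for perfect stripes and unity for a perfect checkerboard.

A \emph{kink} is a pair of adjacent occupied sites in a row. A \emph{segment} is a maximal run of sites in a row whose occupancies are opposite to those of the perfect stripe. An isolated segment is out of phase with both neighbouring rows, and so it is a checkerboard domain.

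Consider a configuration in $\mathcal C$ with $j$ particles above half filling, which we call dopants. Divide each row into pairs of sites $(2m,2m+1)$. No pair is empty, so exactly $j$ pairs are kinks. These are the left ends of the segments. The other pairing shows in the same way that there are $j$ right ends.

The allowed hops are easily listed. A particle that belongs to no kink cannot move. A particle that belongs to one kink can only move to the adjacent hole in its row. A particle that belongs to two kinks can only move to a neighbouring row. A configuration with $2j$ kinks thus allows at most $4j$ hops. Each hop changes $M$ by at most $4$, so that
\begin{equation}
\|T\|\le4Jj,\qquad\|[T,M]\|\le16Jj .
\label{norms}
\end{equation}

\subsection{Single dopant dynamics and KZ scaling relations}

A single dopant is a segment of $2r+1$ sites, with $r\ge0$, and it has $M=2(2r+1)$. Either kink can move by two sites with amplitude $-J$, which changes $r$ by one. For $r=0$ the dopant can also hop to the two neighbouring rows.

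The one-dopant component of the state (\ref{init}) has $r=0$ and zero momentum. At zero momentum, the kink moves give a hopping $-2J$ in $r$, and the hops between rows give an energy $-2J$ at $r=0$. Set
\begin{equation}
s=2Jt,\qquad \epsilon=\frac{v}{2J^2}=\frac{g}{2J\tau_Q}.
\end{equation}
Up to a phase, the amplitude $\psi(r,s)$ then obeys
\begin{equation}
i\partial_s\psi=(\mathcal L-\epsilon sr)\psi,\qquad\psi(r,-g/\epsilon)=\delta_{r,0}.
\label{one}
\end{equation}
Here $\mathcal L\psi(r)=2\psi(r)-\psi(r+1)-\psi(r-1)$, with the Neumann condition $\psi(-1)=\psi(0)$. The hops between rows are exactly strong enough to turn a hard wall into this condition, and not strong enough to bind the kinks at $s=0$.

We denote the mean length of the segment by
\begin{equation}
\ell(t)=2X+1,\qquad X=\langle r\rangle .
\end{equation}
Let $K=\langle\mathcal L\rangle=\sum_r|\psi(r+1)-\psi(r)|^2$ and $S\psi(r)=\psi(r+1)$. Equation~(\ref{one}) gives
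\begin{gather}
\partial_sX=2\,{\rm Im}\langle S-1\rangle,\qquad\partial_sK=\epsilon s\,\partial_sX,\label{ehr}\\
|\partial_sX|\le2\sqrt K,\qquad|\partial_s\sqrt K|\le\epsilon|s| .\label{speed}
\end{gather}
The second line follows from the first by the Cauchy-Schwarz inequality.

We also need an uncertainty relation. Summing the differences of $|\psi|^2$ gives $|\psi(r)|^2\le2\sqrt K$ for all $r$. A distribution with this bound has $X+1/2\ge1/(4\sqrt K)$, that is,
\begin{equation}
\ell\ge\frac1{2\sqrt K}.
\label{unc}
\end{equation}

For $F<0$ the low-lying bound states have a size $\sim|F|^{-1/3}$ and a gap $\sim|F|^{2/3}$. The KZM, with $\nu=1/3$ and $z=2$, suggests the scales
\begin{equation}
t_K=(Jv^2)^{-1/5},\qquad\xi_K=(J^2/v)^{1/5}.
\end{equation}
The results below establish these scales without assuming the KZM.

\section{Results}
\label{results}

\subsection{Equilibrium ground state}

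We first locate the transition of the constrained model, with $j=\rho L^2$ dopants. The stripe with $j$ added particles has $M\le2j$, and the checkerboard with $j$ added particles has $M\ge L^2-2j$. Use these configurations as trial states for $T-FM/2$. With Eq.~(\ref{norms}), the ground state satisfies
\begin{equation}
\begin{aligned}
f&\le2\rho+8\rho J/|F|,&&F<0,\\
f&\ge1-2\rho-8\rho J/F,&&F>0.
\end{aligned}
\end{equation}
The order changes within a window $|F|\lesssim\rho J$. As $\rho\to0$ the window closes, and $f$ jumps from zero to unity at $\theta_M$.

\subsection{Quench at arbitrary doping}

Our first result holds for every doping and throughout the ramp:
\begin{equation}
|f(t)-f(-\tau_Q)|\le64\rho\sqrt{J\tau_Q/g}+C\delta .
\label{bound}
\end{equation}

To prove it, consider Eq.~(\ref{heff}) in the sector with $j$ dopants, and let $t_1=v^{-1/2}$. By Eq.~(\ref{norms}), $\langle M\rangle$ changes by at most $32Jjt_1$ while $|t|\le t_1$. Outside this interval we use the energy balance
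\begin{equation}
\frac{d\langle M\rangle}{dt}=\frac2{vt}\frac{d\langle T\rangle}{dt}.
\end{equation}
The factor $1/t$ is monotonic, and $\langle T\rangle$ stays in an interval of length $8Jj$. By the second mean value theorem, $\langle M\rangle$ changes by at most $16Jj/(vt_1)$ on each side. Altogether,
\begin{equation}
|\langle M\rangle_t-\langle M\rangle_{-\tau_Q}|\le64jJ/\sqrt v .
\label{sector}
\end{equation}
Averaging over $j$ and applying Eq.~(\ref{delta}) gives Eq.~(\ref{bound}).

Hence, at strong coupling, a lightly doped SSS cannot be converted into a CBSS unless $J\tau_Q\gtrsim g/\rho^2$.

\subsection{Quench at weak doping}

On the $R\times R$ lattice the number of dopants is binomial, with mean $\rho R^2$, and both $H_{\rm eff}$ and $M$ conserve it. The sector $j=0$ has $M=0$. The sector $j=1$ has probability $\rho R^2[1+O(\rho R^2)]$ and $\langle M\rangle=2\ell+O(e^{-R})$, where the last term comes from segments that wrap around the lattice. By Eq.~(\ref{sector}), every sector has $\langle M\rangle\le Cj\sqrt R$. The sectors $j\ge2$ therefore contribute at most $C\sqrt R$ times the mean of $j(j-1)$, and this mean is at most $(\rho R^2)^2$. We obtain
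\begin{equation}
f(t)=2\rho\big[\ell(t)+O(\rho R^{5/2})\big]+O(\delta).
\label{virial}
\end{equation}

Thus $\ell(t)$ is the exact limit of $f/2\rho$ when $L\to\infty$, $V/J\to\infty$ and $\rho\to0$, in this order. More precisely, take $R$ of order $C(1+J\tau_Q)+2\ln(1/\rho)$. The corrections to $f/2\rho$ then vanish whenever
\begin{equation}
\rho R^{5/2}\to0,\qquad\frac{JR^3}{V\rho}\to0 .
\label{window}
\end{equation}
It remains to determine $\ell(t)$ for $J\tau_Q\gg1$.

\subsubsection{Adiabatic and impulse regimes}

For $s<0$ let $\gamma=\epsilon|s|$. Appendix~\ref{appB} proves that
\begin{equation}
K+\gamma X\le C\gamma^{2/3}\quad\text{for}\quad\epsilon^{3/5}\le\gamma\le g .
\label{adia}
\end{equation}
This bounds $\ell$ from above, and through Eq.~(\ref{unc}) also from below. At $s=-\epsilon^{-2/5}$ it gives $K\le C\epsilon^{2/5}$ and $X\le C\epsilon^{-1/5}$. Integrating Eq.~(\ref{speed}) from there, we find for all later times
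\begin{equation}
\begin{aligned}
\sqrt K&\le\epsilon^{1/5}\big(C+\sigma_+^2/2\big),\\
X&\le\epsilon^{-1/5}\big[C(1+\sigma_+)+\sigma_+^3/3\big],
\end{aligned}
\label{apriori}
\end{equation}
where $\sigma=\epsilon^{2/5}s$ and $\sigma_+=\max(\sigma,0)$. Using Eq.~(\ref{unc}) once more,
\begin{equation}
\ell(t)\asymp
\begin{cases}
|J/F(t)|^{1/3},&t\le-t_K,\\
\xi_K\propto\tau_Q^{1/5},&|t|\le t_K.
\end{cases}
\label{impulse}
\end{equation}

The first line is the adiabatic regime, in which the length scales as it does in equilibrium. The second is the impulse regime. There the equilibrium length diverges, but the actual length stays of order $\xi_K$.

\subsubsection{Scaling of the domain length}

After the impulse regime, the length has a closed form. Whenever $J\tau_Q\to\infty$ and $t/t_K\to\infty$, with $t\le\kappa\tau_Q$,
\begin{equation}
\ell(t)=[1+o(1)]\;8J\int_0^t\sin(vu^2)\,du .
\label{fresnel}
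\end{equation}
The length $2r+1$ of an individual segment, divided by the right hand side, also tends to unity in probability. The proof is in Appendices~\ref{appC} and \ref{appD}.

The formula has a simple meaning. Once released, the kinks acquire the relative momentum $vt^2$, and the segment grows at the rate $8J\sin(vt^2)$. The difficult part of the proof is to show that no finite weight lingers near $r=0$.

For $t_K\ll t\ll v^{-1/2}$, Eq.~(\ref{fresnel}) gives $\ell\simeq8Jvt^3/3$. The length reaches its maximum at $t=\sqrt{\pi/v}$. It then performs Bloch oscillations of decreasing amplitude and settles at
\begin{equation}
\ell_f\simeq\sqrt{\frac{8\pi J\tau_Q}{g}},\qquad f_f\simeq2\rho\,\ell_f .
\label{final}
\end{equation}
The final domains are parametrically longer than $\xi_K$. Since $2\sqrt{8\pi}\approx10$, Eq.~(\ref{final}) also shows that the bound (\ref{bound}) has the optimal dependence on $\rho$ and $\tau_Q$.

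\subsubsection{Scaling of $\hat t$}

We define $\hat t$ as the first time after the crossing at which $\ell$ has doubled. By Eqs.~(\ref{speed}) and (\ref{apriori}), $|d\ell/dt|\le C\xi_K/t_K$ for $0\le t\le t_K$. As $\ell(0)\ge c\xi_K$, this gives $\hat t\ge ct_K$. Conversely, Eq.~(\ref{fresnel}) gives $\ell(\Lambda t_K)\ge c\Lambda^3\xi_K$ for large fixed $\Lambda$ and slow ramps, so that $\hat t\le Ct_K$. Therefore
\begin{equation}
J\hat t\asymp(J\tau_Q)^{2/5}.
\end{equation}
Any other fixed growth factor gives the same exponent. The delay, measured from the transition point itself, has the KZ exponent $\nu z/(1+\nu z)$.

\subsubsection{Number of domains}

The number of left ends of segments equals the number of dopants in every configuration of $\mathcal C$. The density of segments is therefore $\rho+O(\delta)$, at any doping and any time. Two segments can meet only in the sectors $j\ge2$, whose relative weight is $O(\rho R^2)$. In the regime (\ref{window}) almost every segment is a separate domain, and
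\begin{equation}
N_D=[1+o(1)]\,\rho L^2 .
\end{equation}
A slower quench makes the domains longer and leaves their number unchanged.

\subsection{Comparison with the mean-field results}

\begin{table}[h]
\begin{tabular}{l|c|c}
\hline\hline
Quantity&Gutzwiller fit \cite{sable}&Exact result\\
\hline
Delay $\hat t$&$\tau_Q^{0.63}$&$\tau_Q^{2/5}$\\
Length at $t=0$&--&$\tau_Q^{1/5}$\\
Final length&--&$\sqrt{8\pi J\tau_Q/g}$\\
Number $N_D$&$\tau_Q^{-0.97}$&$\rho L^2$\\
\hline\hline
\end{tabular}
\caption{Scaling laws of the tilt quench. The fits are for $J=0.05U$ and $\mu=0.75U$. The exact results are for the regime (\ref{window}). The two works use different onset criteria.}
\label{tab}
\end{table}

Table~\ref{tab} summarizes the laws. The hop that moves a kink is resonant only when a neighbouring site is definitely occupied. In a Gutzwiller state, an atom in a filled column feels just the mean density of the dopants, so at weak doping this hop remains detuned by an energy of order $V$. This indicates why the mechanism is absent from the mean-field description.

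The conditions (\ref{window}) are sufficient and have not been optimized. They do not cover the parameters simulated in Ref.~\cite{sable}, so we do not test those fits. They do show that the fitted law for $N_D$ is not universal for this quench. We have not treated the limit $\tau_Q\to\infty$ at fixed $\rho$ and $V/J$. In that limit the segments merge into two dimensional domains, and terms of order $J^2/V$ can matter.

\section{Conclusions}
\label{concl}

We have solved the tilt quench of the dipolar Bose-Hubbard model beyond mean-field theory, at strong coupling and weak doping. Checkerboard order appears through the unbinding of the kink pairs carried by the dopants. Its onset obeys KZ scaling, with exponents $2/5$ for the delay and $1/5$ for the length. The later growth follows a Fresnel integral and ends at a length proportional to $\tau_Q^{1/2}$, while the number of domains is set by the doping. The square root law remains an upper bound on the checkerboard fraction at every doping. The scaling of the domain number after the segments merge remains open.

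\appendix

\section{Error of the reduction}
\label{appA}

We pass to the interaction picture with respect to $H_0$ and the conserved number term. The terms of $H_0$ are diagonal and local. The remaining Hamiltonian $H_I(t)$ thus has terms of bounded range and of norm at most $CJ$, uniformly in $V$. Diagonal observables are unchanged.

For such Hamiltonians the Lieb-Robinson bound \cite{lr,nsy} has the following consequence. A change of the Hamiltonian at distances larger than $d$ from a local observable alters its evolution over a time $t$ by at most $Ce^{CJt-4d}$. The initial state is a product state. We may therefore replace the lattice by a periodic $R\times R$ lattice, with an error $Ce^{-R}$.

On this lattice, decompose the hopping as $\sum_\omega e^{i\omega t}T_\omega$. The frequencies belong to a fixed finite set of integer combinations of $U$ and $V$, so the nonzero ones obey $|\omega|\ge cV$. The Hermitian operator
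\begin{equation}
Y(t)=\sum_{\omega\ne0}\frac{e^{i\omega t}}{i\omega}T_\omega
\end{equation}
is a sum of local terms of norm $O(J/V)$. Hence $\|e^{iY}-1\|\le CR^2J/V$. The transformation $e^{iY}$ turns $H_I$ into $H_I-\dot Y$, up to an operator of norm at most
\begin{equation}
\|[Y,H_I]\|+\|[Y,\dot Y]\|\le CR^2J^2/V .
\end{equation}
The correction in Eq.~(\ref{ramp}) is of the same order. Apart from this correction and conserved terms, $H_I-\dot Y$ preserves $\mathcal C$ and equals Eq.~(\ref{heff}) there. By Duhamel's formula the two states differ in norm by at most $CR^2(1+J\tau_Q)J/V$, which proves Eq.~(\ref{delta}).

Finally, a single segment needs at least $R/2-1$ hops to wrap around the lattice. In the Dyson series for the hopping, the term of order $m$ has norm at most $(CJ\tau_Q)^m/m!$. The effect of these terms on $\langle M\rangle$ is $O(e^{-R})$, as used in Eq.~(\ref{virial}).

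\section{Adiabatic regime}
\label{appB}

We prove Eq.~(\ref{adia}). Let $h=\mathcal L+\gamma r$, with $0<\gamma\le g$, have eigenvalues $\lambda_0<\lambda_1<\dots$ and real normalized eigenvectors $\phi_n$.

\emph{Spectrum.} Take $n+1$ separated tent functions of width of order $\gamma^{-1/3}$ as trial states. The min-max principle gives
\begin{equation}
\lambda_n\le C(n+1)\gamma^{2/3}.
\label{upper}
\end{equation}
Imposing $\psi(0)=0$ and shifting $r$ by one turns $h$ into $h+|0\rangle\langle0|+\gamma$. Interlacing then gives $\lambda_n-\lambda_{n-1}\ge\gamma$, and so $\lambda_n\ge n\gamma$.

We need a better bound on the gaps. The eigenvalue equation implies $hS\phi_n=(\lambda_n-\gamma)S\phi_n+\lambda_n\phi_n(0)\delta_{r,0}$. Hence
\begin{equation}
(\lambda_m-\lambda_n+\gamma)\langle\phi_m|S|\phi_n\rangle=\lambda_n\phi_n(0)\phi_m(0).
\label{shift}
\end{equation}
For $m=n$, insert $\langle S\rangle=1-[\langle\mathcal L\rangle+\phi_n(0)^2]/2$. If $\lambda_n\le1$, this gives $\phi_n(0)^2\ge\gamma/(2\lambda_n+\gamma)$.

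For $m=n-1$, orthogonality gives $|\langle\phi_m|S|\phi_n\rangle|\le\|(S-1)\phi_n\|\le\sqrt{\lambda_n}$. If $\lambda_n\le1$, the right hand side of Eq.~(\ref{shift}) has modulus at least $\gamma/3$, since $\lambda_n\ge\gamma$. Therefore
\begin{equation}
\lambda_n-\lambda_{n-1}\ge\frac{\gamma}{3\sqrt{\lambda_n}}\ge\frac{c\gamma^{2/3}}{\sqrt{n+1}} .
\label{gap}
\end{equation}
For $\lambda_n>1$ the same bound follows from interlacing.

\emph{Evolution.} We use the standard first order adiabatic correction, in the energy norm $\|\xi\|_h=\|h^{1/2}\xi\|$. This norm cannot increase during the evolution, because $\partial_sh=-\epsilon r\le0$.

Fix $n$ and drop the index. Let $P$ project on $\phi$, and let $Q=(1-P)(h-\lambda)^{-1}$ and $B=\gamma r$. Denote by $C_n$ constants that grow at most polynomially with $n$. We have $0\le B\le h$. By Eqs.~(\ref{upper}) and (\ref{gap}), the operator norms induced by $\|\cdot\|_h$ obey
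\begin{equation}
\|Q\|\le C_n\gamma^{-2/3},\quad\|QB\|\le C_n,\quad\|PB\|\le C_n\gamma^{2/3}.
\end{equation}
With a prime denoting $\gamma\partial_\gamma$, perturbation theory gives $0\le\lambda'\le\lambda$, $\phi'=-QB\phi$ and
\begin{equation}
Q'=-Q(B-\lambda')Q+PBQ^2+Q^2BP .
\end{equation}
The vector $\chi=iQ\partial_s\phi=i(\epsilon/\gamma)Q^2B\phi$ therefore satisfies
\begin{equation}
\|\chi\|_h\le C_n\epsilon\gamma^{-4/3},\qquad\|\partial_s\chi\|_h\le C_n\epsilon^2\gamma^{-7/3}.
\end{equation}

The function $e^{-i\int\lambda\,ds}(\phi+\chi)$ solves the Schr\"odinger equation up to a source of norm $\|\partial_s\chi\|_h$. We integrate this source with $|ds|=d\gamma/\epsilon$. The solution that starts from $\phi_n$ at $\gamma=g$ then has energy norm at most
\begin{equation}
C_n\big(\gamma^{1/3}+\epsilon\gamma^{-4/3}\big)\le2C_n\gamma^{1/3}\quad\text{for}\quad\gamma\ge\epsilon^{3/5}.
\end{equation}

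The initial state $\delta_{r,0}$ is in the domain of every power of $h$, and initially $\lambda_n\ge ng$. Its expansion coefficients thus decay faster than any power of $n$. Summing over $n$ gives $\|\psi\|_h\le C\gamma^{1/3}$, which is Eq.~(\ref{adia}).

\section{Escape of the kinks}
\label{appC}

\emph{Continuum limit.} Set $x=\epsilon^{1/5}r$ and $\sigma=\epsilon^{2/5}s$, and rescale $\psi$ so that its norm is preserved. By Eq.~(\ref{apriori}), its kinetic energy and first moment are bounded on bounded intervals of $\sigma\ge0$. The rescaled states thus lie in a compact subset of $L^2$, and Eq.~(\ref{one}) makes them equicontinuous in $\sigma$.

Every sequence $\epsilon\to0$ therefore has a subsequence that converges in $L^2$, for each $\sigma\ge0$, to a weak solution of
\begin{equation}
i\partial_\sigma\Psi=-\partial_x^2\Psi-\sigma x\Psi,\qquad\partial_x\Psi(0,\sigma)=0,
\label{cont}
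\end{equation}
on $x>0$. The solution is locally bounded in the form domain $\mathcal D=\{\Psi\in H^1:x^{1/2}\Psi\in L^2\}$, with $\|\partial_x\Psi\|\le C(1+\sigma^2)$. The same construction applies to any initial value in $\mathcal D$. Such solutions conserve the norm, so they are unique and depend continuously on the initial value in $L^2$.

Extend $\Psi$ by zero to $x<0$, and let $\mathcal U(\sigma)$ be the propagator of $-\partial_x^2-\sigma x$ on the whole line. We show that
\begin{equation}
\Xi_+=\lim_{\sigma\to\infty}\mathcal U(\sigma)^{-1}\Psi(\sigma)
\label{wave}
\end{equation}
exists in $L^2$. The method adapts Soffer's monotonic functions of the dilation generator \cite{soffer}, and is related to complex scaling in a constant field \cite{herbst}.

\emph{Decay at the boundary.} The operator $A=-i(x\partial_x+1/2)$ generates the dilations $e^{iaA}\Psi(x)=e^{a/2}\Psi(e^ax)$. For a function $G$ that is bounded and analytic in $|{\rm Im}\,z|\le2$, we have on $\mathcal D$
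\begin{equation}
\begin{gathered}
\partial_xG(A)=G(A-i)\partial_x,\\
x^{1/2}G(A)=G(A+i/2)x^{1/2},\\
[G(A)\Psi](0)=G(-i/2)\Psi(0).
\end{gathered}
\label{dil}
\end{equation}
These identities are immediate for dilations. They extend to $G(z)e^{-\alpha z^2}$ by Fourier superposition, and to $G$ as $\alpha\downarrow0$. If $G$ is real on the real axis, Eq.~(\ref{cont}) gives
\begin{align}
\partial_\sigma\langle G(A)\rangle={}&2\langle\partial_x\Psi|\,{\rm Im}\,G(A+i)\,|\partial_x\Psi\rangle\nonumber\\
&+2\sigma\langle x^{1/2}\Psi|\,{\rm Im}\,G(A+i/2)\,|x^{1/2}\Psi\rangle .
\label{mono}
\end{align}

It suffices to prove Eq.~(\ref{wave}) for a dense set of initial values. We take $e^{-\alpha A^2}\Psi_0$, with $\Psi_0\in\mathcal D$ and $\alpha>0$. These belong to $\mathcal D$ and to the domain of $e^{-A/4}$.

Choose $G(z)=(\beta+e^{z/2})^{-1}$ with $\beta>0$. For real $z$ and $0<y\le1$,
\begin{equation}
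-{\rm Im}\,G(z+iy)=\frac{e^{z/2}\sin(y/2)}{|\beta+e^{(z+iy)/2}|^2},
\end{equation}
which increases to $e^{-z/2}\sin(y/2)$ as $\beta\downarrow0$. We integrate Eq.~(\ref{mono}) over $\sigma$ and pass to this limit by monotone convergence. By Eq.~(\ref{dil}) and the same Gaussian regularization, $\Phi=e^{-A/4}\Psi$ satisfies $|\Phi(0,\sigma)|=|\Psi(0,\sigma)|$ for almost every $\sigma$, and
\begin{equation}
\partial_\sigma\|\Phi\|^2=-2\sin\tfrac12\,\|\partial_x\Phi\|^2-2\sigma\sin\tfrac14\,\|x^{1/2}\Phi\|^2 .
\end{equation}

The right hand side is at most $-c\sigma^{2/3}\|\Phi\|^2$, by the continuum form of Eq.~(\ref{unc}). Thus $\|\Phi\|^2$ and $\int_\sigma^\infty\|\partial_x\Phi\|^2d\sigma'$ both decay as $e^{-c\sigma^{5/3}}$. Since $|\Phi(0)|^2\le2\|\Phi\|\|\partial_x\Phi\|$,
\begin{equation}
\int_\sigma^{\sigma+1}|\Psi(0,\sigma')|\,d\sigma'\le Ce^{-c\sigma^{5/3}} .
\label{decay}
\end{equation}
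Here and in the next step, $C$ may depend on the initial value.

\emph{Existence of the limit.} The Fourier transform of the extended function obeys
\begin{equation}
i\partial_\sigma\tilde\Psi=k^2\tilde\Psi-i\sigma\partial_k\tilde\Psi+ik\Psi(0,\sigma).
\end{equation}
Hence $\Xi=\mathcal U^{-1}\Psi$ satisfies $|\partial_\sigma\tilde\Xi(y)|=|y+\sigma^2/2|\,|\Psi(0,\sigma)|$.

Consider the change of $\Xi$ within $[\sigma,\sigma+1]$, for large $\sigma$. On $|y|\le\sigma^{10}$ its norm is exponentially small, by Eq.~(\ref{decay}). On $|y|>\sigma^{10}$ we use $|k\tilde\Psi|\le|\Psi(0)|+|\widetilde{\partial_x\Psi}|$. This bounds the norm by $C\|\Psi\|_{H^1}\sigma^{-5}\le C\sigma^{-3}$. The changes are summable, and Eq.~(\ref{wave}) follows.

\section{Proof of the Fresnel law}
\label{appD}

Take any sequence with $\epsilon\to0$ and $\sigma\to\infty$. It suffices to prove Eq.~(\ref{fresnel}) along a subsequence, so we may assume the convergence found in Appendix~\ref{appC}. Fix $\eta>0$. Choose a normalized $\Xi$ within $\eta$ of $\Xi_+$, whose Fourier transform is smooth and has compact support. The constants $C$ and $C_N$ below may depend on $\Xi$.

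\emph{Wave packet.} Let $k_y(s)=\epsilon s^2/2+\epsilon^{1/5}y$. On the whole lattice $r\in\mathbb Z$, the differential equation in (\ref{one}) has the exact solution
\begin{equation}
\zeta=\epsilon^{1/10}\int\frac{dy}{2\pi}\,\tilde\Xi(y)\,
e^{irk_y(s)-i\int_0^s(2-2\cos k_y)du}.
\label{packet}
\end{equation}
Its phase is stationary at $r_y(s)=2\int_0^s\sin k_y\,du$. The quantity $2r_0$ is the Fresnel expression in Eq.~(\ref{fresnel}).

Put $\bar\sigma=\min(\sigma,\epsilon^{-1/10})$. The Fresnel sine integral is positive, starts cubically and has a positive limit. Moreover, $|\int_0^se^{ik_0}du|\le C\epsilon^{-2/5}\bar\sigma$. It follows that
\begin{equation}
\epsilon^{1/5}r_0\asymp\bar\sigma^3,\qquad
|\epsilon^{1/5}\partial_y^Nr_y|\le C_N\bar\sigma\quad(N\ge1).
\end{equation}
One integration by parts and Parseval's identity give
\begin{equation}
\|(r-r_0)\zeta\|\le Cr_0/\bar\sigma^2\quad\text{for}\quad\bar\sigma\ge1 .
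\label{conc}
\end{equation}
For large $\bar\sigma$ and $0\le x\le3$, the phase has no stationary point. Repeated integration by parts gives, for every $N$,
\begin{equation}
|\zeta|\le C_N\epsilon^{1/10}\bar\sigma^{-N},\qquad
|(S-1)\zeta|\le C_N\epsilon^{3/10}\bar\sigma^{-N}.
\end{equation}

\emph{Comparison with the true state.} Let $w(x)$ be a smooth step from $0$ at $x\le1$ to $1$ at $x\ge2$. Then $w\zeta$ solves Eq.~(\ref{one}) on $r\ge0$, up to the source $[\mathcal L,w]\zeta$. This source occupies $O(\epsilon^{-1/5})$ sites and has norm at most $C\epsilon^{2/5}\bar\sigma^{-8}$. Its integral from $\sigma=\Lambda$ to the end of the ramp, $\sigma=\kappa g\epsilon^{-3/5}$, is at most $C(\Lambda^{-7}+\epsilon^{1/5})$. Equation~(\ref{conc}) also gives $\|(1-w)\zeta\|\le C\bar\sigma^{-2}$.

At $\sigma=\Lambda$, the rescaled $\psi$ and $\zeta$ converge to $\Psi(\Lambda)$ and $\mathcal U(\Lambda)\Xi$. By Eq.~(\ref{wave}), these differ by less than $2\eta$ for large $\Lambda$. Choosing first $\Lambda$ large and then $\epsilon$ small, Duhamel's formula gives
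\begin{equation}
\|\psi(s)-\zeta(s)\|\le3\eta\quad\text{for all}\quad\sigma\ge\Lambda .
\label{close}
\end{equation}
Since $\eta$ is arbitrary, Eqs.~(\ref{conc}) and (\ref{close}) show that $r/r_0\to1$ in probability. As $r\ge0$, this also gives $\liminf X/r_0\ge1$.

\emph{Upper bound on the mean.} Fix a small $a>0$ and distinguish three ranges of time.

For $s\le a\epsilon^{-1/2}$, Eq.~(\ref{apriori}) gives $X\le[1+o(1)]\epsilon s^3/3$. In this range $r_0=[1+O(a^4)]\epsilon s^3/3$.

For $a\epsilon^{-1/2}\le s\le\epsilon^{-1/2}/a$, we integrate Eq.~(\ref{ehr}) from $\sigma=\Lambda$. By Eqs.~(\ref{packet}) and (\ref{close}), $|\langle S\rangle-e^{ik_0}|\le6\eta+o(1)$. Hence $|X-r_0|\le[12\eta/a+o(1)]\epsilon^{-1/2}$, while $r_0\ge ca^3\epsilon^{-1/2}$.

For later times we use $\partial_sX=\partial_sK/(\epsilon s)$ with $0\le K\le4$. By the second mean value theorem, $X$ changes by at most $4a\epsilon^{-1/2}$. The same holds for $r_0$, with $2-2\cos k_0$ in place of $K$, and here $r_0\ge c\epsilon^{-1/2}$.

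Letting $\eta\to0$ and then $a\to0$ gives $X/r_0\to1$, which is Eq.~(\ref{fresnel}).

\end{document}
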